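# All scaling limits of the shark random swim

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, with no assumption on the step law, when a step-reinforced random walk in $\mathbb R^d$ with memory parameter $p$ has a scaling limit. This happens exactly when the centred step, multiplied by an independent Yule–Simon variable, lies in a stable domain of attraction. The convergence is almost sure exactly when $p>1/2$ and the step has a moment of order $1/p$. Otherwise the limit is stable. At the critical index $1/p$ we find the exact domain of attraction, which is strictly larger than the classical one. For $p\ge1/2$ it is also larger at infinitely many subcritical indices, given by zeros of a Dirichlet series. We also give a necessary and sufficient condition for convergence in the Skorokhod space.

## 1. Introduction and results

Fix $p\in(0,1)$ and put
$$q=1-p,\qquad \gamma=1/p,\qquad \kappa=q\,\Gamma(1+\gamma).$$
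Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. non-constant random vectors in $\mathbb R^d$. For $n\ge2$ let $\varepsilon_n$ be Bernoulli$(p)$ and let $I_n$ be uniform on $\{1,\dots,n-1\}$, all these variables being independent. Set $X_1=\xi_1$. For $n\ge2$ set $X_n=X_{I_n}$ if $\varepsilon_n=1$, and $X_n=\xi_n$ (an *innovation*) otherwise. The step-reinforced random walk is $S_n=X_1+\dots+X_n$.

Shifting $\xi$ only adds a linear drift to $S_n$. We therefore always assume that $\xi$ is *centred*: $E[\theta\cdot\xi]=0$ whenever $\theta\cdot\xi$ is integrable. A shift achieves this, because such $\theta$ form a subspace on which the mean is linear.

We say that $S$ *has a scaling limit* if $(S_n-b_n)/a_n$ converges in law to a non-constant vector for some numbers $a_n>0$ and vectors $b_n$. We write $\eta\in\mathcal D(\alpha)$ if sums of i.i.d. copies of $\eta$ have an $\alpha$-stable scaling limit in this sense.

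### Previous results

Businger [9] treated isotropic $\alpha$-stable steps, the *shark random swim*. She proved that $S_n/n^p$ converges in probability if $\alpha p>1$. She obtained stable limits for $S_n/n^{1/\alpha}$ if $\alpha p<1$, and for $S_n/(n\log n)^{1/\alpha}$ if $\alpha p=1$. For $d=1$ she also proved finite-dimensional convergence, and she expected Skorokhod convergence when $\alpha p<1$.

The strongest later results that I know of are these.

* Bertoin [5], who allows more general innovation sequences, proved convergence of $S_n/n^p$ for $p>1/2$ under a moment of some order *greater than* $1/p$. He also obtained stable limits in normal domains of attraction when $\alpha p<1$.
* Hu and Dong [12], who also allow sign changes, covered the domains of attraction of symmetric stable laws on $\mathbb R$ in the subcritical regime.
* Bertoin [4] and Rosales-Ortiz [16] obtained noise reinforced Lévy processes as limits of subcritically reinforced skeletons of Lévy processes.
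* For steps of finite variance, functional and strong limit theorems are known [3, 6, 13].

These results give sufficient conditions. We give necessary and sufficient ones, for all step laws and including the critical case.

### The classification

Let $Y$ be independent of $\xi$, with $P(Y=0)=p$ and
$$\pi_k:=P(Y=k)=\gamma\kappa\,\frac{\Gamma(k)}{\Gamma(k+1+\gamma)},\qquad k\ge1 .$$
Given $Y\geq 1$, this is the Yule–Simon law [18]. Put $V=Y\xi$, and let $T_n$ be a sum of $n$ independent copies of $V$. Consider the condition
$$p>1/2\quad\text{and}\quad E|\xi|^{1/p}<\infty. \tag{SC}$$

**Theorem 1.**

(a) If (SC) holds, then $S_n/n^p$ converges almost surely and in $L^1$ to a non-constant vector $L$.

(b) Suppose (SC) fails, and let $a_n>0$ and $b_n$ be arbitrary. Along any subsequence, $(S_n-b_n)/a_n$ converges in law if and only if $(T_n-b_n)/a_n$ does, and the limits agree. Moreover, $(S_n-b_n)/a_n$ never converges in probability to a non-constant limit.

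(c) $S$ has a scaling limit if and only if $V\in\mathcal D(\alpha)$ for some $\alpha$. Necessarily $\alpha\le\min(2,\gamma)$.

The next two theorems express this criterion in terms of $\xi$. Write $\bar x=x/|x|$ and
$$G(x)=E[|\xi|^\gamma;\,|\xi|\le x].$$

**Theorem 2 (the critical index).**

(a) Let $p>1/2$. Then $V\in\mathcal D(\gamma)$ if and only if $G$ is slowly varying and the probability measures
$$E[|\xi|^\gamma;\ \bar\xi\in\cdot\,,\ |\xi|\le x]/G(x)$$
converge weakly to some $\sigma$ as $x\to\infty$. If in addition $G(\infty)=\infty$, choose $a_n\to\infty$ with $a_n^\gamma\sim\kappa nG(a_n)$. Then $S_n/a_n$ converges to the mean-zero stable law with Lévy measure $\gamma r^{-1-\gamma}dr\,\sigma(d\omega)$ in polar coordinates.

(b) Let $p=1/2$. Put $\mathbf H(x)=E[\xi\xi^\top\log^+(x/|\xi|)]$ and $H=\operatorname{tr}\mathbf H$. Then $V\in\mathcal D(2)$ if and only if $H$ is slowly varying and $\mathbf H(x)/H(x)$ converges to some matrix $\Sigma$. In that case $S_n/a_n\Rightarrow N(0,\Sigma)$ whenever $a_n\to\infty$ and $a_n^2\sim2nH(a_n)$.

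Define $\mu(s)=\sum_{k\ge1}\pi_kk^s$ for $\operatorname{Re}s<\gamma$, and
$$\mathcal E_p=\{\alpha\in(0,\min(2,\gamma)):\ \mu(\alpha+i\tau)=0\text{ for some }\tau\in\mathbb R\}.$$

**Theorem 3 (subcritical indices).** Let $0<\alpha\le2$ and $\alpha<\gamma$.

(a) If $\xi\in\mathcal D(\alpha)$, then $V\in\mathcal D(\alpha)$. The converse holds if $\alpha\notin\mathcal E_p$.

(b) If $\alpha\in\mathcal E_p$, there is an isotropic $\xi$ that lies in no stable domain of attraction, but for which $S_n/n^{1/\alpha}$ has a non-constant $\alpha$-stable limit.

(c) The set $\mathcal E_p$ is at most countable. It is empty for $p\le1/7$. For $p\ge1/2$ it is infinite and accumulates at $1/p$.

Finally put
$$W_n(t)=(S_{\lfloor nt\rfloor}-\lfloor nt\rfloor c_n)/a_n,\qquad 0\le t\le1.$$
We say that $S$ has a *functional scaling limit* if, for some $a_n$ and $c_n$, $W_n$ converges in law in the Skorokhod $J_1$ topology to a process $W$ with $W(1)$ non-constant. Let $\mathcal Y$ be a rate-one Yule process with $\mathcal Y(0)=1$, extended by $0$ to negative times.

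**Theorem 4.** $S$ has a functional scaling limit if and only if either $\xi\in\mathcal D(\alpha)$ for some $\alpha<\gamma$, or $p\ge1/2$ and $V\in\mathcal D(\gamma)$. The limits are as follows.

(a) Suppose $(\xi_1+\dots+\xi_n-nc_n)/a_n$ has a non-constant $\alpha$-stable limit with characteristic function $e^{-\Psi}$, where $\alpha<\gamma$. Then $W_n\Rightarrow W$ in $J_1$, where
$$E\exp\Big(i\sum_l\theta_l\cdot W(t_l)\Big)=\exp\Big(-q\int_0^1E\,\Psi\Big(\sum_l\theta_l\,\mathcal Y\big(p\log(t_l/s)\big)\Big)ds\Big).$$

(b) Suppose $V\in\mathcal D(\gamma)$ and (SC) fails. Choose $a_n$ with $T_n/a_n\Rightarrow Z(1)$, where $Z$ is a non-zero, mean-zero $\gamma$-stable Lévy process, and take $c_n=0$. Then $W_n\Rightarrow(t^pZ(1))_{t\le1}$ in $J_1$.

(c) In the setting of (b), let $n(x)=\min\{n:a_n^\gamma/n\ge x\}$. As $\lambda\to\infty$, the finite-dimensional distributions of $\big(S_{n(\lambda t)}/(\lambda\, n(\lambda t))^p\big)_{t>0}$ converge to those of $Z$.

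Under (SC), Theorem 1(a) directly gives $S_{\lfloor nt\rfloor}/n^p\to t^pL$ uniformly on $[0,1]$, almost surely.

### What is new

The main new results are the equivalences in Theorem 1(b,c), all of Theorem 2, the converse and exceptional cases in Theorem 3, and the characterisation and critical cases in Theorem 4. Theorem 1(a) reaches the endpoint of the moment condition in [5], and part (b) shows that this endpoint is sharp.

The subcritical sufficiency statements overlap with [4, 5, 12, 16]. The process in Theorem 4(a) is Bertoin's noise reinforced stable process. That part gives the Skorokhod convergence expected in [9] on the whole domain of attraction.

Theorems 3 and 4 show that a reinforced walk can have a scaling limit but no functional one. This cannot happen for i.i.d. sums.

### Examples

*The classical critical domain.* Every $\xi\in\mathcal D(1/p)$ satisfies the criterion of Theorem 2. For $p>1/2$ this follows from integration by parts and Karamata's theorem. For $p=1/2$ it follows from $\mathbf H(x)=\int_0^xE[\xi\xi^\top;|\xi|\le u]\,du/u$. Isotropic stable steps recover Businger's constant $\kappa$.

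In the remaining examples $\xi$ is real and symmetric.

*A transition inside the critical line.* Let $p>1/2$ and $P(|\xi|>x)\sim x^{-1/p}(\log x)^\beta$. The limit is stable under the normalisation $(n\log^{1+\beta}n)^p$ if $\beta>-1$, and under $(n\log\log n)^p$ if $\beta=-1$. If $\beta<-1$, then $S_n/n^p$ converges almost surely.

*Infinite variance at $p=1/2$.* If $P(|\xi|>x)\sim x^{-2}$, then $H(x)\sim\log^2x$. Hence $S_n/(\sqrt n\log n)\Rightarrow N(0,1/2)$.

*Steps in no classical domain of attraction.* For $p>1/2$ take $P(|\xi|=2^{pk})=2^{-k}$, $k\ge1$. Then $G(x)=\lfloor\gamma\log_2x\rfloor$ for $x\ge1$, so $S_n/(n\log n)^p$ has a stable limit. For $p=1/2$ take $P(|\xi|=e^{k^2})$ proportional to $2^ke^{-2k^2}$. Then $G$ asymptotically doubles at each atom, so $\xi\notin\mathcal D(2)$. But $xH'(x)/H(x)=G(x)/H(x)\to0$, so $S$ has a Gaussian scaling limit.

## 2. Classical facts

We use Karamata's theorem and Potter's bounds [7] freely. We also use the following standard facts [7, 11, 17]. Let $\eta$ be centred and non-constant, and put $\Sigma_\eta(x)=E[\eta\eta^\top;|\eta|\le x]$ and $U_\eta=\operatorname{tr}\Sigma_\eta$.

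**(C1)** Scaling limits of i.i.d. sums are stable. Suppose $\eta\in\mathcal D(\alpha)$, with constants $a_n,b_n$. Then $E|\eta|^r<\infty$ for $0<r<\alpha$, and $a_n$ is regularly varying with index $1/\alpha$. Also $b_n=nE[\eta;|\eta|\le a_n]+O(a_n)$ and $nE[1\wedge|\eta/a_n|^2]=O(1)$.

**(C2)** For $\alpha<2$, $\eta\in\mathcal D(\alpha)$ if and only if $x^\alpha P(|\eta|>x)$ is slowly varying and the law of $\bar\eta$ given $|\eta|>x$ converges to some $\sigma$. One may take $a_n$ with $nP(|\eta|>a_n)\to1$, and the limit then has Lévy measure $\alpha r^{-1-\alpha}dr\,\sigma(d\omega)$. If $\alpha>1$, the choice $b_n=0$ gives a mean-zero limit.

**(C3)** $\eta\in\mathcal D(2)$ if and only if $U_\eta$ is slowly varying and $\Sigma_\eta/U_\eta$ converges to some $\Sigma$. With $b_n=0$, $a_n\to\infty$ and $a_n^2\sim nU_\eta(a_n)$, the limit is $N(0,\Sigma)$.

**(C4)** If $E[|\eta|^\beta;|\eta|\le x]$ is slowly varying and $0\le r<\beta$, then
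$$x^{\beta-r}E[|\eta|^r;|\eta|>x]=o\big(E[|\eta|^\beta;|\eta|\le x]\big).$$

The variable $Y$ satisfies $EY=1$, and $EY^2=1/(1-2p)$ if $p<1/2$. Its tail is
$$P(Y>k)=\kappa\,\Gamma(k+1)/\Gamma(k+1+\gamma),\qquad k=0,1,\dots$$
Jensen's inequality for a gamma variable gives $\Gamma(x+a)>x^a\Gamma(x)$ for $a>1$. Hence $h(y):=y^\gamma P(Y>y)$ satisfies
$$h\le\kappa,\qquad h_K:=\inf_{y\ge K}h(y)>0\ \ (K\ge1),\qquad \lim_{K\to\infty}h_K=\kappa. \tag{1}$$
Conditioning on $\xi$ gives
$$P(|V|>x)\ge h_1x^{-\gamma}G(x),\qquad P(|V|>x)\ge qP(|\xi|>x). \tag{2}$$

Below, $C$ denotes a constant that does not depend on $n$.

## 3. Comparison with an i.i.d. sum

Let $\iota_n$ be the index of the innovation from which $X_n$ descends. Thus $\iota_1=1$, $\iota_n=\iota_{I_n}$ if $\varepsilon_n=1$, and $\iota_n=n$ otherwise. Put $N_j(n)=\#\{i\le n:\iota_i=j\}$. The cluster representation of Kürsten [15] and Businger [9] is
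$$S_n=\sum_{j\le n}N_j(n)\xi_j,$$
where the weights are independent of $(\xi_j)$.

Let $m_k(n)=E\,\#\{j:N_j(n)=k\}$. Simon's limit $m_k(n)/n\to\pi_k$ is classical, but we need uniform estimates. For complex $F$, write $\operatorname{Var}F=E|F-EF|^2$.

**Lemma 5.**

(a) $m_k(n)\le Cn\pi_k$ for all $k,n\ge1$, where $C$ depends only on $p$.

(b) $\sum_{k\ge1}|m_k(n)-n\pi_k|\le2+1/q$.

(c) If each $f_j$ is a complex function of the path $(N_j(m))_{m\le n}$, then
$$\operatorname{Var}\sum_{j\le n}f_j\le\frac1{\min(p,q)}\sum_{j\le n}\operatorname{Var}f_j.$$

*Proof.* For $1\le k\le n$,
$$m_k(n+1)=\Big(1-\frac{pk}n\Big)m_k(n)+\frac{p(k-1)}n\,m_{k-1}(n)+q\mathbf 1_{k=1},$$
and all coefficients are nonnegative. The numbers $n\pi_k$ satisfy the same recursion, because
$$(1+pk)\pi_k=p(k-1)\pi_{k-1}+q\mathbf 1_{k=1}.$$
Also $m_n(n)=p^{n-1}$, and $m_k(n)=0$ for $k>n$. Choose $C\ge1$ with $p^{n-1}\le Cn\pi_n$ for all $n$. Induction on $n$ gives (a).

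Let $\Delta_n=\sum_{k=1}^n|m_k(n)-n\pi_k|$. Subtracting the two recursions and summing gives
$$\Delta_{n+1}\le\Delta_n+p^n+(n+1)\pi_{n+1}.$$
Since $\Delta_1\le1+\pi_1$, we get $\Delta_n\le1/q+EY$. Adding $nP(Y>n)\le EY=1$ proves (b).

For (c), let $\mathcal G_m=\sigma(\iota_1,\dots,\iota_m)$, so that $\mathcal G_1$ is trivial. Then
$$r_{j,m}:=P(\iota_{m+1}=j\mid\mathcal G_m)=\frac{pN_j(m)}m+q\mathbf 1_{j=m+1}\le\max(p,q).$$
Thus each $N_j$ is a Markov chain in the filtration $(\mathcal G_m)$, and $E[f_j\mid\mathcal G_m]$ is a function of $(N_j(i))_{i\le m}$. Consequently
$$E[f_j\mid\mathcal G_{m+1}]-E[f_j\mid\mathcal G_m]=d_{j,m}\big(\mathbf 1_{\iota_{m+1}=j}-r_{j,m}\big)$$
for some $\mathcal G_m$-measurable $d_{j,m}$.

The events $\{\iota_{m+1}=j\}$ are disjoint. So the sum over $j$ of these increments has conditional variance at most
$$\sum_jr_{j,m}|d_{j,m}|^2\le\frac1{\min(p,q)}\sum_jr_{j,m}(1-r_{j,m})|d_{j,m}|^2 .$$
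The last sum is the sum of their individual conditional variances. Take expectations and sum over $m$. ∎

Let $(B_j)_{j\le n}$ be either $(N_j(n))_{j\le n}$ or $n$ independent copies of $Y$. In both cases, for bounded complex $f$ with $f(0)=0$,
$$\begin{gathered}E\sum_j|f(B_j)|\le CnE|f(Y)|,\qquad \Big|E\sum_jf(B_j)-nEf(Y)\Big|\le C\|f\|_\infty,\\ \operatorname{Var}\sum_jf(B_j)\le CnE|f(Y)|^2 .\end{gathered}\tag{3}$$
The first inequality also holds for unbounded $f$.

**Lemma 6.** Let $\eta$ be real and not almost surely zero, with $E\eta=0$ or $E|\eta|=\infty$. Its characteristic function satisfies $|1-\phi(u)|^2=o(1-\operatorname{Re}\phi(u))$ as $u\to0$.

*Proof.* Put $\rho=1-\operatorname{Re}\phi$. Since $\rho(u)\to0$, it suffices to treat $\operatorname{Im}\phi$. By Fatou's lemma, $\liminf_{u\to0}2\rho(u)/u^2\ge E\eta^2\in(0,\infty]$. By Cauchy–Schwarz and $\sin^2x\le2(1-\cos x)$,
$$|E\sin u\eta|\le|u|\,\big|E[\eta;|\eta|\le R]\big|+|uR|^3+\big(2\rho(u)P(|\eta|>R)\big)^{1/2}.$$
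Therefore
$$\limsup_{u\to0}\frac{|\operatorname{Im}\phi(u)|}{\sqrt{2\rho(u)}}\le\frac{|E[\eta;|\eta|\le R]|}{\sqrt{E\eta^2}}+P(|\eta|>R)^{1/2}.$$
Let $R\to\infty$. The first term on the right is zero if $E\eta^2=\infty$. Otherwise it tends to zero because $E\eta=0$. ∎

**Proposition 7.** If $a_n/n^p\to\infty$ along a subsequence, then along it, for every $\theta\in\mathbb R^d$,
$$Ee^{i\theta\cdot S_n/a_n}-Ee^{i\theta\cdot T_n/a_n}\to0.$$

*Proof.* We may assume that $\theta\cdot\xi$ is not almost surely zero. Let $\phi$ be its characteristic function. Choose $k_n$ with $k_n/n^p\to\infty$ and $k_n/a_n\to0$, and put
$$f_n(k)=(1-\phi(k/a_n))\mathbf 1_{k\le k_n},\qquad z_n=nEf_n(Y),\qquad r_n=\operatorname{Re}z_n\ge0.$$
By Lemma 6 there are $\delta_n\to0$ with $|f_n|^2\le\delta_n\operatorname{Re}f_n$. In particular $|f_n|\le\delta_n$.

We show that both characteristic functions equal $e^{-z_n}+o(1)$. Each has the form $E\prod_j\phi(B_j/a_n)$. By (1) and (3),
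$$P(\max_jB_j>k_n)\le Cnk_n^{-\gamma}\to0.$$
So each equals $E\Pi_n+o(1)$, where $\Pi_n=\prod_j(1-f_n(B_j))$. With $F_n=\sum_jf_n(B_j)$, (3) gives
$$|EF_n-z_n|\le C\delta_n,\qquad \operatorname{Var}F_n+E\sum_j|f_n(B_j)|^2\le C\delta_nr_n. \tag{4}$$
By passing to further subsequences, it is enough to consider two cases.

Suppose $r_n$ is bounded. We have $|1-f_n|\le1$ and $\operatorname{Re}f_n\ge0$. On the right half-plane, $e^{-z}$ is bounded by $1$, is $1$-Lipschitz, and satisfies $|e^{-z}-1+z|\le|z|^2$. Hence
$$|\Pi_n-e^{-z_n}|\le\sum_j|f_n(B_j)|^2+|F_n-z_n|.$$
The right side tends to zero in $L^1$ by (4).

Suppose $r_n\to\infty$. Then $\operatorname{Re}F_n\to\infty$ in probability by (4). Once $\delta_n\le1$, we have $|1-f_n|^2\le1-\operatorname{Re}f_n$, so $|\Pi_n|\le e^{-\operatorname{Re}F_n/2}$. Both $E\Pi_n$ and $e^{-z_n}$ tend to zero. ∎

## 4. Proof of Theorem 1

Let $\mathcal F_m$ be generated by all $\varepsilon_i,I_i,\xi_i$ with $i\le m$. For nonnegative or integrable $f$,
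$$E[f(X_{m+1})\mid\mathcal F_m]=qEf(\xi)+\frac pm\sum_{i\le m}f(X_i). \tag{5}$$
In particular, each $X_m$ has the law of $\xi$.

Define $w_1=1$ and $w_{m+1}=(1+p/m)w_m$, so that $w_n\sim n^p/\Gamma(1+p)$. Put $M_n=S_n/w_n$. If $E|\xi|<\infty$, then
$$M_{m+1}-M_m=\big(X_{m+1}-E[X_{m+1}\mid\mathcal F_m]\big)/w_{m+1}. \tag{6}$$
So $M$ is a martingale, as in [2, 3], and $|S_n|$ is a submartingale.

Let $\Phi(x)=\min(x,x^2)$. For integrable vectors $\zeta_i$ adapted to any filtration $(\mathcal H_i)$,
$$E\sup_k\Big|\sum_{i\le k}\big(\zeta_i-E[\zeta_i\mid\mathcal H_{i-1}]\big)\Big|\le2\sqrt A+2A,\qquad A=\sum_iE\Phi(|\zeta_i|). \tag{7}$$
Indeed, apply Doob's $L^2$ inequality to the compensated terms $\zeta_i\mathbf 1_{|\zeta_i|\le1}$, and the triangle inequality to the rest.

The next lemma needs no moment assumption.

**Lemma 8.** For $m\le n$ there is a vector $R_{m,n}$, independent of $\mathcal F_m$, such that
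$$E\big[|M_n-M_m-R_{m,n}|^2\mid\mathcal F_m\big]\le w_m^{-2}\sum_{i\le m}|X_i|^2.$$

*Proof.* From each step, follow the copying links backwards, and stop on reaching an index at most $m$ or an innovation. For $i\le m\le t$, let $K_i(t)$ count the steps up to time $t$ for which this procedure stops at $i$. Put
$$O_t=\sum_{i\le m}K_i(t)X_i,\qquad R_{m,n}=(S_n-O_n)/w_n.$$
The $K_i$ and $R_{m,n}$ are functions of $(\varepsilon_t,I_t,\xi_t)_{t>m}$, so they are independent of $\mathcal F_m$.

At most one $K_i$ increases at time $t+1$, and $K_i$ does so with conditional probability $pK_i(t)/t$. Hence $EK_i(t)=w_t/w_m$. Moreover, given $\mathcal F_m$, the process $O_t/w_t$ is a martingale started at $M_m$. Its increment at time $t+1$ has variance at most
$$\frac{p\,w_t}{t\,w_mw_{t+1}^2}\sum_{i\le m}|X_i|^2\le\frac1{w_m}\Big(\frac1{w_t}-\frac1{w_{t+1}}\Big)\sum_{i\le m}|X_i|^2.$$
Sum over $t\ge m$. ∎

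**Proof of (a).** This is the classical Marcinkiewicz–Zygmund truncation argument. Since $1/2<p<1$,
$$\sum_{i\ge1}\Phi(x/i^p)\le x^\gamma\int_0^\infty\Phi(s^{-p})\,ds=Cx^\gamma.$$
Thus $\sum_iE\Phi(|X_i|/w_i)<\infty$. Applying (6) and (7) to the tails of this series gives $E\sup_{n\ge m}|M_n-M_m|\to0$. So $M_n$ converges almost surely and in $L^1$. The limit is non-constant, since its conditional mean given $\mathcal F_1$ is $\xi_1$.

**Proof of (b).** Put
$$Q_n(\lambda)=nE\big[1\wedge|V/(\lambda n^p)|^2\big].$$
We claim that $Q_n(\lambda)\to\infty$ for each $\lambda>0$. If $E|\xi|^\gamma=\infty$, then (2) gives $Q_n(\lambda)\ge h_1\lambda^{-\gamma}G(\lambda n^p)\to\infty$. If $p\le1/2$, then
$$Q_n(\lambda)=\lambda^{-2}n^{1-2p}E\big[|V|^2\wedge\lambda^2n^{2p}\big]\to\infty,$$
where for $p=1/2$ we use $EY^2=\infty$. This proves the claim. We can therefore choose $\lambda_n\to\infty$ with $Q_n(\lambda_n)\to\infty$. Put $A_n=\lambda_nn^p$.

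Suppose one of $(S_n-b_n)/a_n$ and $(T_n-b_n)/a_n$ converges in law along a subsequence. We show that, along it,
$$a_n/n^p\to\infty. \tag{8}$$
Otherwise $a_n=O(n^p)$ along a further subsequence. There one of $(S_n-b_n)/A_n$ and $(T_n-b_n)/A_n$ tends to zero in probability, and by Proposition 7 both do.

Let $V'$ be an independent copy of $V$. Symmetrising $T_n$ and applying the degenerate convergence criterion for symmetric i.i.d. sums gives
$$nE\big[1\wedge|(V-V')/A_n|^2\big]\to0.$$
But $P(V'=0)\ge p$, so the left side is at least $pQ_n(\lambda_n)$. This contradiction proves (8). Proposition 7 and Lévy's continuity theorem now give the asserted equivalence.

Suppose next that $(S_n-b_n)/a_n$ converges in probability. For fixed $m$, Lemma 8 and (8) show that
$$(S_n-b_n)/a_n-(w_nR_{m,n}-b_n)/a_n\to0\quad\text{in probability}.$$
So the limit is independent of every $\mathcal F_m$. It is therefore independent of itself, hence constant.

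**Proof of (c).** If (SC) fails, use (b) and (C1). If (SC) holds, then $S$ has a scaling limit by (a). Also $V\in\mathcal D(\gamma)$, by the criterion in Theorem 2(a), whose proof below does not use Theorem 1. Finally $E|V|^\gamma=\infty$, so (C1) forces $\alpha\le\gamma$. ∎

## 5. Proof of Theorem 2

**(a)** For continuous $g\ge0$ on the unit sphere, put
$$G_g(x)=E[g(\bar\xi)|\xi|^\gamma;|\xi|\le x],$$
$$\Theta_g(x)=x^\gamma E[g(\bar V);|V|>x]=E\big[g(\bar\xi)|\xi|^\gamma h(x/|\xi|)\big].$$
Write $\Theta=\Theta_1$. By (1), for $K\ge1$,
$$h_KG_g(x/K)\le\Theta_g(x)\le\kappa G_g(Kx)+q\|g\|_\infty x^\gamma P(|\xi|>Kx). \tag{9}$$

Suppose $\Theta$ is slowly varying, and take $g=1$. By (2), the last term in (9) is at most $K^{-\gamma}\Theta(Kx)$. Hence
$$\limsup_{x\to\infty}\frac{G(x)}{\Theta(x)}\le\frac1{h_K},\qquad\liminf_{x\to\infty}\frac{\kappa G(x)}{\Theta(x)}\ge1-K^{-\gamma}.$$
Letting $K\to\infty$ gives $\Theta\sim\kappa G$, so $G$ is slowly varying.

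Conversely, suppose $G$ is slowly varying. Then $G_g(Kx)-G_g(x/K)=o(G(x))$, and the last term in (9) is $o(G(x))$ by (C4). Letting $K\to\infty$ gives
$$\Theta_g(x)=\kappa G_g(x)+o(G(x)).$$

Thus $\Theta$ is slowly varying exactly when $G$ is, and in that case $\Theta_g/\Theta-G_g/G\to0$ for every $g$. Fact (C2) gives the criterion and the limit of $T_n/a_n$. When $G(\infty)=\infty$, Theorem 1(b) transfers this limit to $S_n/a_n$.

**(b)** Here $\pi_k=2/(k(k+1)(k+2))$. So $E[Y^2;Y\le y]$ vanishes for $y<1$ and equals $2\log y+O(1)$ for $y\ge1$. Therefore
$$\Sigma_V(x)=2\mathbf H(x)+O(G(x)).$$
If $H$ is slowly varying, then $G(x)\le H(ex)-H(x)=o(H(x))$. If $U_V$ is slowly varying, then (2) and (C4) give $h_1G(x)\le x^2P(|V|>x)=o(U_V(x))$.

In either case $U_V\sim2H$ and $\Sigma_V/U_V-\mathbf H/H\to0$. Apply (C3) and Theorem 1(b). ∎

## 6. Proof of Theorem 3

**(a)** First let $\alpha=2<\gamma$. In the order of quadratic forms,
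$$E[Y^2;Y\le K]\,\Sigma_\xi(x/K)\le\Sigma_V(x)\le E[Y^2]\,\Sigma_\xi(x).$$
If either $U_\xi$ or $U_V$ is slowly varying, taking traces and letting $K\to\infty$ gives $U_V\sim E[Y^2]U_\xi$. The nonnegative matrix $E[Y^2]\Sigma_\xi-\Sigma_V$ then has trace $o(U_V)$. By (C3), $\xi\in\mathcal D(2)$ if and only if $V\in\mathcal D(2)$.

Now let $\alpha<2$. For continuous $g>0$ on the sphere, put $\nu_g(x)=E[g(\bar\xi);|\xi|>x]$. Then
$$E[g(\bar V);|V|>x]=\sum_k\pi_k\nu_g(x/k).$$
By (C2), each implication follows once we show, under its hypothesis, that
$$\sum_k\pi_k\nu_g(x/k)\sim\mu(\alpha)\nu_g(x). \tag{10}$$

If $\xi\in\mathcal D(\alpha)$, this is Breiman's lemma [8]. Indeed, for $\alpha<\beta<\gamma$, Potter's bounds give $\nu_g(x/k)\le Ck^\beta\nu_g(x)$, and dominated convergence applies.

For the converse we use the following result of Jacobsen, Mikosch, Rosiński and Samorodnitsky [14, Theorem 2.3 and Remark 2.4].

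> Let $\rho,\nu$ be finite measures on $(0,\infty)$. Suppose that $\int (y^{\alpha-\delta}\vee y^{\alpha+\delta})\,\rho(dy)<\infty$ for some $\delta>0$, and that $\int y^{\alpha+i\tau}\rho(dy)\ne0$ for all real $\tau$. If $\int\nu((x/y,\infty))\,\rho(dy)$ is regularly varying with index $-\alpha$, then it is asymptotic to $\nu((x,\infty))\int y^\alpha\rho(dy)$.

If $V\in\mathcal D(\alpha)$ and $\alpha\notin\mathcal E_p$, apply this with $\rho=\sum_{k\ge1}\pi_k\delta_k$ and $\nu((x,\infty))=\nu_g(x)$. This gives (10).

**(b)** We use a log-periodic tail, as in [14]. Let $\mu(\alpha+i\tau)=0$. Then $\tau\ne0$ and $\mu(\alpha-i\tau)=0$. For small $\delta>0$ there is an isotropic $\xi$ with
$$P(|\xi|>x)=x^{-\alpha}\big(1+\delta\sin(\tau\log x)\big),\qquad x\ge1.$$
Its tail is not regularly varying, and $E|\xi|^\alpha=\infty$. So it lies in no stable domain of attraction, and (SC) fails. On the other hand,
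$$x^\alpha P(|V|>x)=\mu(\alpha)+\delta\operatorname{Im}\big(x^{i\tau}\mu(\alpha-i\tau)\big)+o(1)\to\mu(\alpha).$$
Now use (C2), the symmetry of $V$, and Theorem 1(b).

**(c)** The function $\mu$ is analytic and not identically zero, so it has at most countably many zeros. If $p\le1/7$ and $\operatorname{Re}s\le2$, then
$$|\mu(s)|\ge2\pi_1-EY^2=\frac{2q}{1+p}-\frac1{1-2p}\ge\frac32-\frac75>0.$$

Let $p\ge1/2$. We use the twisting method of Bohr and of Davenport and Heilbronn [10]. Write
$$\pi_k=\gamma\kappa\,k^{-1-\gamma}(1-\rho_k).$$
The gamma inequality of Section 2 and Stirling's formula give $0<\rho_k<1$ and $\rho_k=O(1/k)$. Then $\mu(s)=\gamma\kappa\,D(1+\gamma-s)$, where
$$D(z)=\sum_{k\ge1}(1-\rho_k)k^{-z}.$$
Since $\gamma\le2$, it suffices to find, for each $x_0>1$, a zero of $D$ with real part in $(1,x_0)$.

Choose an integer $K\ge1$ such that
$$\sum_{k>K}\rho_k/k<\rho_1,\qquad\sum_{k>K}k^{-x_0}<1-\rho_1.$$
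Let $\chi$ be the completely multiplicative function equal to $1$ at primes $\ell\le K$ and to $-1$ at primes $\ell>K$. Then $\chi(k)=1$ for all $k\le K$. Put $D_\chi(z)=\sum_k\chi(k)(1-\rho_k)k^{-z}$. The choice of $K$ gives $D_\chi(x_0)>0$.

The sum of the reciprocals of the primes diverges. Hence, as $x\downarrow1$,
$$\sum_k\chi(k)k^{-x}=\prod_{\ell\le K}(1-\ell^{-x})^{-1}\prod_{\ell>K}(1+\ell^{-x})^{-1}\to0.$$
It follows that $D_\chi(1+)=-\sum_k\chi(k)\rho_k/k<0$. So $D_\chi$ has a zero in $(1,x_0)$.

The logarithms of the primes are linearly independent over $\mathbb Q$. By Kronecker's theorem there are real $t_m$ with $\ell^{-it_m}\to\chi(\ell)$ for every prime $\ell$. Then $D(z+it_m)\to D_\chi(z)$ locally uniformly on $\operatorname{Re}z>1$. By Hurwitz's theorem, $D$ has a zero with real part in $(1,x_0)$. ∎

## 7. Proof of Theorem 4

### Part (a)

Choose $r\in(1,2]$ with $r<\gamma$ and with either $r>\alpha$ or $r=\alpha=2$. Then $EY^r<\infty$. Write $(x-c_n)/a_n=u_n(x)+v_n(x)+e_n$, where $e_n$ is constant and
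$$u_n(x)=\frac{x\mathbf 1_{|x|\le a_n}-E[\xi;|\xi|\le a_n]}{a_n},\qquad v_n(x)=\frac{x\mathbf 1_{|x|>a_n}}{a_n}.$$
By (C1) and Karamata's theorem,
$$E|u_n(\xi)|^r+E|u_n(\xi)|^2+P(v_n(\xi)\ne0)+|e_n|\le C/n. \tag{11}$$

Let $\phi_n$ be the characteristic function of $(\xi-c_n)/a_n$. The hypothesis gives $n(1-\phi_n)\to\Psi$ pointwise [11, XVII.1]. From (11) and $|e^{ix}-1-ix|\le2|x|^r$ we get
$$n|1-\phi_n(\theta)|\le C(1+|\theta|^r).$$

*Finite-dimensional distributions.* Since $\sum_jN_j(m)=m$, the joint characteristic function of the $W_n(t_l)$ is
$$E\prod_{j\le n}(1-f_j),\qquad f_j=1-\phi_n\Big(\sum_l\theta_lN_j(\lfloor nt_l\rfloor)\Big).$$
Here $|f_j|\le CN_j(n)^r/n$. By (3), replacing each $f_j$ by $f_j^K=f_j\mathbf 1_{N_j(n)\le K}$ changes the expectation by at most $CE[Y^r;Y>K]$.

For fixed $K$ we have $f_j^K=O(1/n)$ uniformly. Hence $\prod_j(1-f_j^K)=\exp(-\sum_jf_j^K)+O(1/n)$. Also $\operatorname{Var}\sum_jf_j^K=O(1/n)$ by Lemma 5(c). It remains to compute the mean.

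Let $j=\lceil ns\rceil$ with $0<s<1$. For large $n$, step $j$ is an innovation with probability $q$. In that case, the probability that $N_j$ stays at $k$ from time $m$ to time $m'$ is
$$\prod_{m\le i<m'}(1-pk/i)=(m/m')^{pk}\big(1+O_k(1/m)\big).$$
So on the clock $p\log m$, its successive holding times converge jointly to independent exponential variables of rates $1,2,\dots$. These are the holding times of $\mathcal Y$. By bounded convergence,
$$E\sum_jf_j^K\to q\int_0^1E\Big[\Psi\Big(\sum_l\theta_l\,\mathcal Y\big(p\log(t_l/s)\big)\Big);\ \mathcal Y\big(p\log(1/s)\big)\le K\Big]ds.$$

Now let $K\to\infty$. Dominated convergence applies because $|\Psi(\theta)|\le C(1+|\theta|^r)$ and
$$q\int_0^1P\big(\mathcal Y(p\log(1/s))=k\big)\,ds=q\int_0^1s^p(1-s^p)^{k-1}ds=\pi_k.$$

*Tightness.* We verify Aldous's criterion [1]: increments of $W_n$ over intervals of vanishing length that start at stopping times tend to zero in probability.

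The process $S^u_m=\sum_{i\le m}u_n(X_i)$ is a reinforced walk with centred steps, so $|S^u_m|$ is a submartingale. Apply Doob's inequality, and then the von Bahr–Esseen inequality [19] conditionally on the weights. With (3) and (11), this gives
$$E\max_{i\le m}|S^u_i|^r\le C\sum_jE[N_j(m)^r]\,E|u_n(\xi)|^r\le Cm/n. \tag{12}$$
By (11) and (12), $\sup_{t\le2\delta}|W_n(t)|\to0$ in probability as $\delta\to0$, uniformly in $n$.

It therefore suffices to fix $\delta>0$ and consider integer stopping times $\delta n\le\tau\le\tau'\le n$ with $\tau'-\tau\le l_n$, where $l_n=o(n)$ is deterministic. For $f\ge0$, (5) gives
$$E\sum_{\tau<i\le\tau'}f(X_i)\le l_n\,E\Big[Ef(\xi)+\frac1{\delta n}\sum_{i\le n}f(X_i)\Big]=l_n(1+1/\delta)\,Ef(\xi).$$
Taking $f=\mathbf 1_{v_n\ne0}$ shows that, with probability tending to one, $v_n$ contributes nothing between $\tau$ and $\tau'$. Taking $f=|u_n|^2$ shows that the martingale part of $S^u_{\tau'}-S^u_\tau$ tends to zero in $L^2$. By (5), its compensator has norm at most $l_n(\delta n)^{-1}\max_{i\le n}|S_i^u|$, which tends to zero in probability by (12). Finally $l_ne_n\to0$. This proves (a).

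### Parts (b) and (c)

We first show that
$$nE\Phi(|V|/a_n)=O(1),\qquad nE\Phi(|\xi|/a_n)\to0. \tag{13}$$

Let $\gamma<2$. The first bound is Karamata's theorem. By Section 5 and (C4), $P(|\xi|>x)=o(P(|V|>x))$. Integrating the tails and using $n/a_n^2\to0$ gives the second statement.

Let $\gamma=2$. Then $nU_V(a_n)/a_n^2=O(1)$, and (C4) gives $nE[|V|;|V|>a_n]/a_n\to0$. Section 5 gives $G=o(U_V)$, and (2) gives $qE[|\xi|;|\xi|>x]\le E[|V|;|V|>x]$. Again (13) follows.

*Proof of (b).* Apply (7) to $\zeta_j=N_j(n)\xi_j/a_n$, with $\mathcal H_j$ generated by all the weights and by $\xi_1,\dots,\xi_j$. By (3) and (13), $E|S_n|\le Ca_n$. The submartingale inequality and the regular variation of $a_n$ then give
$$\limsup_nP\Big(\max_{m\le\delta n}|S_m|>xa_n\Big)\le C\delta^p/x .$$
On the other hand, (6), (7) and (13) give, for fixed $\delta>0$,
$$E\max_{\delta n\le m\le n}w_n|M_m-M_n|/a_n\to0.$$
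We have $S_m-(w_m/w_n)S_n=w_m(M_m-M_n)$, and $w_m/w_n-(m/n)^p\to0$ uniformly in $m\le n$. Letting $\delta\to0$, we conclude that
$$\sup_{t\le1}|W_n(t)-t^pS_n/a_n|\to0\quad\text{in probability}.$$
Since $S_n/a_n\Rightarrow Z(1)$ by Theorem 1(b), this proves (b).

*Proof of (c).* The sequence $a_n^\gamma/n$ is slowly varying, and it tends to infinity by (8). Hence $a_{n(x)}^\gamma/n(x)\sim x$. The marginal at time $t$ therefore converges to the law of $t^pZ(1)$, which is that of $Z(t)$.

Let $0<s<t$, $m=n(\lambda s)$ and $n=n(\lambda t)$. By (13),
$$E\Big[1\wedge\sum_{i\le m}|X_i/a_m|^2\Big]\le mE\Phi(|\xi|/a_m)\to0.$$
Since $a_m/w_m=O(\lambda^p)$, Lemma 8 gives $\lambda^{-p}(M_n-M_m-R_{m,n})\to0$ in probability.

Recall that $R_{m,n}$ is independent of $\mathcal F_m$ and that $w_n\sim n^p/\Gamma(1+p)$. So every subsequential limit of the finite-dimensional distributions has independent increments. Stable characteristic functions do not vanish, so the marginals determine the laws of these increments. They are those of $Z$, which proves (c).

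### Necessity

Suppose $S$ has a functional scaling limit. Then $W_n(1)$ converges in law, so Theorem 1 gives $V\in\mathcal D(\alpha)$ for some $\alpha\le\gamma$. If $\alpha=\gamma$ we are done. If $\alpha=2<\gamma$, Theorem 3(a) applies.

Assume now that $\alpha<\min(2,\gamma)$. Then (SC) fails, and $(T_n-nc_n)/a_n\Rightarrow W(1)$. By (C1) and (C2), $a_n$ is regularly varying with index $1/\alpha$, $c_n/a_n\to0$, and $nP(|V|>a_nx)\to cx^{-\alpha}$ for some $c>0$. By (2), the measures $\Lambda_n=nP(\xi/a_n\in\cdot)$ satisfy
$$\limsup_n\Lambda_n(|y|>x)\le cx^{-\alpha}/q. \tag{14}$$

Let $g:\mathbb R^d\to[0,1]$ be continuous, with compact support not containing $0$. The maximum of $g$ over the jumps of a path is a $J_1$-continuous functional. Since $c_n/a_n\to0$, it follows that $\max_{i\le n}g(X_i/a_n)$ converges in law.

This maximum is attained at an innovation. So with $y_n(s)=P(g(\xi/a_n)>s)$,
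$$P\Big(\max_{i\le n}g(X_i/a_n)\le s\Big)=(1-y_n(s))\,(1-qy_n(s))^{n-1}.$$
By (14), $ny_n(s)$ is bounded uniformly in $n$ and $s>0$. Hence it converges for almost every $s>0$. Integrating over $s\in(0,1)$ shows that $\int g\,d\Lambda_n$ converges.

Thus $\Lambda_n$ converges vaguely on $\mathbb R^d\setminus\{0\}$ to a measure $\Lambda$, and by (14) no mass escapes to infinity. The regular variation of $a_n$ makes $\Lambda$ homogeneous of degree $-\alpha$. If $\Lambda\ne0$, this is the sequential form of the condition in (C2), so $\xi\in\mathcal D(\alpha)$.

If $\Lambda=0$, then $P(|\xi|>x)=o(P(|V|>x))$. In the identity
$$1=\sum_k\pi_k\frac{P(|\xi|>x/k)}{P(|V|>x)},$$
every term then tends to zero as $x\to\infty$. By (2) and Potter's bounds, the terms are dominated by $C\pi_kk^\beta$ with $\alpha<\beta<\gamma$, which is summable. This contradiction completes the proof. ∎
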